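# Counterfactuals and dependencies on causal teams without acyclicity or finite ranges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbero and Yang axiomatized the logic of counterfactuals and functional dependencies over causal teams, and characterized its expressive power. They assumed acyclic equations and finite ranges. We remove the first assumption and determine exactly how far the second can be removed: an effective complete calculus exists if and only if at most one variable has infinite range. We also extend the expressive completeness theorem and, for finite ranges, add might-counterfactuals and inclusion and independence atoms. Our lower bound further shows that coherence of quantifier-free dependence logic formulas is undecidable, which answers a question of Barlag et al. (2026).

## 1. Introduction

### Previous results

Causal teams were introduced by Barbero and Sandu [2, 3]. The basic language CO has interventionist counterfactuals. The language COD adds dependence atoms, and CO$_\sqcup$ adds the global disjunction $\sqcup$.

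The strongest results I know for these languages are those of Barbero and Yang [1]. Over both causal teams and generalized causal teams, COD and CO$_\sqcup$ have complete calculi, and they define exactly the nonempty downward closed classes that are closed under equivalence. Both theorems assume recursive (acyclic) equations and finite ranges, although the original definition of a causal team [2] assumes neither. The nonrecursive case, might-counterfactuals, and inclusion and independence atoms are left open in [1].

Related work treats other languages or other questions.

- Halpern [4] and Halpern and Peters [5] axiomatize cyclic and infinite causal models, without dependence atoms.
- Barbero [6] axiomatizes possibly cyclic, indeterministic causal teams over finite signatures, without dependence atoms or tensor disjunction.
- Barbero and Galliani [7] embed causal team languages into dependence logic and decide a satisfiability problem.
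- Kontinen, Kuusisto and Virtema [8] prove that validity in two-variable dependence logic is undecidable. That logic has quantifiers and relation symbols, which COD lacks.

### New results

Let $\sigma$ be a signature with finitely many variables, $d$ of which have countably infinite range. We consider four *semantics*: causal or generalized causal teams, with recursive or arbitrary equations. The results of [1] are the recursive cases with $d=0$ of Theorems A and B.

**Theorem A.** In each of the four semantics:

1. If $d=0$, the calculus $\mathrm{ND}(\sigma)$ of Section 3 is sound and strongly complete for CO, COD and CO$_\sqcup$.
2. If $d=1$, then $\varphi\models_\sigma\psi$ iff $\varphi\vdash\psi$ in $\mathrm{ND}(\sigma')$. Here $\sigma'$ cuts the infinite range down to the constants of $\varphi,\psi$ and $N(n)$ further values, $n$ is the number of occurrences of dependence atoms, and $N(n)=2^{O(n)}$ is an explicit function depending on $\sigma$. In particular, entailment is decidable.
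3. If $d\ge2$, entailment in COD is $\Pi^0_1$-hard, already for counterfactual-free formulas in two variables. So COD has no effective sound and complete calculus.
4. In the recursive semantics, entailment is in $\Pi^0_1$ for every $d$. For CO$_\sqcup$ it reduces to $\mathrm{ND}(\sigma')$ for a computable finite $\sigma'$, and is decidable.

Part 2 cannot be extended to infinite sets of premises, since $\{\neg X=x: x\in\mathbb N\}$ entails $\bot$ and no finite subset does.

**Theorem B.** Suppose that the semantics is recursive or that $d\le1$. For a nonempty class of teams, the following are equivalent:

1. it is finitely refutable (Section 6);
2. it is defined by a set of COD-formulas;
3. it is defined by a set of CO$_\sqcup$-formulas.

If $d=0$, finitely refutable means downward closed, and a single formula suffices.

**Theorem C.** Let $d=0$. In each semantics, CO$_\sqcup$ with might-counterfactuals and dependence, inclusion and independence atoms has a strongly complete calculus and defines every class of teams.

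In Theorems B and C, teams are taken up to the equivalence of [1].

A formula is *$k$-coherent* [9] if it holds in a team whenever it holds in all subteams with at most $k$ elements. It is *coherent* if it is $k$-coherent for some $k$. Barlag et al. [10] show that $k$-coherence of quantifier-free dependence logic formulas is in $\Pi^0_1$, and leave decidability open.

**Theorem D.** For quantifier-free dependence logic over the empty vocabulary, $k$-coherence is $\Pi^0_1$-complete for every fixed $k\ge2$, and coherence is undecidable.

The main new arguments are those for A(2), A(3) and D. The proofs of A(1), B and C adapt normal-form methods from [1, 11, 12].

In cyclic systems we use Halpern's notion of intervention, as in [3]. The variant proposed in [7] is not treated, but A(3) does not depend on this choice.

## 2. Setting

### Points and teams

A signature consists of a finite nonempty set $\mathrm{Dom}$ of variables and nonempty ranges $\mathrm{Ran}(V)$, each finite or equal to $\mathbb N$. For an assignment $t$, let $t_{-V}$ be its restriction to $\mathrm{Dom}\setminus\{V\}$.

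A *mechanism* is a family $f$ of functions $f_V:\mathrm{Ran}(\mathrm{Dom}\setminus\{V\})\to\mathrm{Ran}(V)$. An assignment $t$ *solves* $f$ if $t(V)=f_V(t_{-V})$ for all $V$. A *point* is a pair $p=(s,f)$ where $s$ solves $f$.

A mechanism is *recursive* if the graph with an edge $U\to V$ whenever $f_V$ depends on $U$ is acyclic. It then has exactly one solution. Mechanisms $f,f'$ are *similar* if, for every $V$, the functions $f_V,f'_V$ are equal or both constant. Similarity is an equivalence relation.

A point is *admissible* if its mechanism is recursive or the semantics allows arbitrary equations. In the generalized semantics, a *team* is any set of admissible points. In the causal semantics, its mechanisms must also be pairwise similar.

An *intervention* $I$ is a nonempty partial assignment. Obtain $f^I$ from $f$ by replacing $f_V$ with the constant $I(V)$ for each $V\in\operatorname{dom}I$. Put
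$$R_I(s,f)=\{(t,f^I): t\text{ solves }f^I\},\qquad T_I=\bigcup_{p\in T}R_I(p).$$
In every semantics, teams are closed under subsets and under $T\mapsto T_I$.

This is the framework of [1] modulo its equivalence $\approx$. Given a pair $(s,\mathcal F)$ as in [1], let $f_V$ be $\mathcal F_V$ with dummy arguments added if $V$ is endogenous, and the constant $s(V)$ otherwise. Two pairs give the same point exactly when they are $\approx$-equivalent. The map commutes with interventions, so it preserves the truth of the formulas below. The images of causal and generalized causal teams are exactly our teams.

### Formulas

We write $[I]\varphi$ for the counterfactual with antecedent $I$. A counterfactual with an inconsistent antecedent is read as $\top$. Formulas are given by
$$\varphi::= V=v\mid\neg\alpha\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid[I]\varphi\mid\mathrm{dep}(\mathbf Z;V)\mid\varphi\sqcup\varphi .$$
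COD omits $\sqcup$, CO$_\sqcup$ omits dep, and CO omits both. The letters $\alpha,\beta$ always denote CO-formulas. The *constants* of a formula are the values occurring in it. A team $T$ satisfies:

- $V=v$ if $s(V)=v$ for all $(s,f)\in T$;
- $\neg\alpha$ if no singleton subteam satisfies $\alpha$;
- $\varphi\wedge\psi$ if it satisfies both, and $\varphi\sqcup\psi$ if it satisfies at least one;
- $\varphi\vee\psi$ if $T=T_1\cup T_2$ with $T_1\models\varphi$ and $T_2\models\psi$;
- $[I]\varphi$ if $T_I\models\varphi$;
- $\mathrm{dep}(\mathbf Z;V)$ if any two of its assignments that agree on $\mathbf Z$ agree on $V$.

We write $\mathrm{dep}(V)$ when $\mathbf Z$ is empty, and $\alpha\supset\varphi$ for $\neg\alpha\vee\varphi$. We write $j\cdot\varphi$ for the $j$-fold disjunction $\varphi\vee\dots\vee\varphi$, with $0\cdot\varphi=\bot$. A *countermodel* for $\varphi,\psi$ is a team that satisfies $\varphi$ but not $\psi$.

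A *term* is a variable $V$ or a symbol $V_w$ with $w\in\mathrm{Ran}(\mathrm{Dom}\setminus\{V\})$. Its value at $(s,f)$ is $s(V)$ or $f_V(w)$ respectively. We write $V_w=v$ for $[w]\,V=v$, and $\mathrm{dep}(V_w)$ for $[w]\,\mathrm{dep}(V)$. These have the intended meaning, because $(w,f_V(w))$ is the only solution of $f^w$. If $V$ is the only variable, read $V_w$ as $V$.

### Three lemmas

A *witness* $g$ for $\varphi$ chooses one side of each occurrence of $\sqcup$. It also chooses a function $g_o:\mathrm{Ran}(\mathbf Z)\to\mathrm{Ran}(V)$ for each occurrence $o$ of an atom $\mathrm{dep}(\mathbf Z;V)$. For $p=(s,f)$, define $p\models_g\varphi$ as follows:

- equalities, $\neg$, $\wedge$ and $\vee$ are evaluated classically;
- $\sqcup$ is evaluated by its chosen side;
- the occurrence $o$ holds if $s(V)=g_o(s(\mathbf Z))$;
- $[I]\theta$ holds if $q\models_g\theta$ for all $q\in R_I(p)$.

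The first lemma is the usual Skolemization of dependence atoms.

**Lemma 1.** $T\models\varphi$ iff there is a witness $g$ with $p\models_g\varphi$ for all $p\in T$.

*Proof.* Use induction on $\varphi$, noting that the choices for distinct occurrences are independent. For $\varphi_1\vee\varphi_2$, a witness gives the cover $T_i=\{p\in T:p\models_g\varphi_i\}$. Conversely, witnesses for the two parts of a cover combine. For $[I]\theta$, apply the induction hypothesis to $T_I$. The other cases are immediate. ∎

So every formula is downward closed and holds in the empty team. A CO-formula holds in a team iff it holds at each point. The formula $\alpha\supset\varphi$ says that the subteam of points satisfying $\alpha$ satisfies $\varphi$.

**Lemma 2.** Suppose that the semantics is recursive or that $d\le1$.

(a) For every formula $\theta$ and admissible point $p$ there is a finite set $Q$ of terms, containing $\mathrm{Dom}$, with the following property. If an admissible $p'$ agrees with $p$ on $Q$, then $p'\models_g\theta\iff p\models_g\theta$ for all $g$. In the recursive semantics one can take $|Q|\le(\ell+1)|\mathrm{Dom}|$, where $\ell$ counts the counterfactuals in $\theta$.

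(b) If all finite subteams of $T$ satisfy $\theta$, so does $T$.

*Proof.* Let $p=(s,f)$. We first show that $f^I$ has finitely many solutions, and that they are determined by the values of finitely many terms at $p$.

- In the recursive semantics, let $t$ be the unique solution. If a recursive $f'$ agrees with $f$ on the terms $V_{t_{-V}}$, then $t$ is also the unique solution of $f'^I$.
- If all variables except possibly $X$ have finite range, every solution is one of the finitely many candidates $(w,f^I_X(w))$. Listing and checking these uses finitely many terms.

Now (a) follows by induction on $\theta$. For $[I]\theta'$, take the terms just described, together with the sets $Q$ for $\theta'$ and the finitely many $q\in R_I(p)$.

The same induction shows that "$p\models_g\theta$" is a finite propositional combination of the $\sqcup$-choices and of statements $g_o(\mathbf z)=v$. The latter occur only positively. Take these conditions for all $p\in T$, and add that each $g_o(\mathbf z)$ has at most one value. Under the hypothesis of (b), this set of conditions is finitely satisfiable, hence satisfiable. Extending the resulting partial functions $g_o$ to total ones gives a witness for $T$. ∎

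Let $\sigma'$ be a subsignature, with the same variables and ranges $C_V\subseteq\mathrm{Ran}(V)$. A team is *supported in $\sigma'$* if, in all its points, each $f_V$ has image inside $C_V$.

**Lemma 3.** For $\sigma'$-formulas, $\varphi\not\models_{\sigma'}\psi$ iff there is a countermodel over $\sigma$ supported in $\sigma'$.

*Proof.* Let $(s,f)$ be supported in $\sigma'$ and let $I$ be a $\sigma'$-intervention. Then $s$ and all solutions of $f^I$ are $\sigma'$-assignments, and $R_I(s,f)$ is again supported in $\sigma'$. So restricting mechanisms to $\sigma'$ commutes with these interventions. By induction, it preserves the truth values of $\sigma'$-formulas.

Conversely, every $\sigma'$-team is such a restriction: precompose its mechanisms with fixed retractions $\mathrm{Ran}(V)\to C_V$. Both operations preserve recursiveness and similarity. ∎

Finally, a permutation of a range acts on points and teams by renaming values. It preserves the truth of every formula whose constants it fixes.

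## 3. Finite ranges: proof of Theorem A(1)

The calculi of [1] are unsound for cyclic systems. For example, $[I]$ need not distribute over $\vee$ when $f^I$ has two solutions. We instead axiomatize the definition of $R_I$ directly. Put
$$\lambda_t=\bigwedge_V V=t(V),\qquad \mu_f=\bigwedge_{V,w}V_w=f_V(w),\qquad \delta_{(s,f)}=\lambda_s\wedge\mu_f ,$$
and let $\mathrm{eq}_V(t)$ be the formula $V_{t_{-V}}=t(V)$.

The *alternatives* of $\theta_1\sqcup\theta_2$ are $\theta_1$ and $\theta_2$. The alternatives of $\mathrm{dep}(\mathbf Z;V)$ are the formulas $\bigwedge_{\mathbf z}(\mathbf Z=\mathbf z\supset V=h(\mathbf z))$, one for each $h:\mathrm{Ran}(\mathbf Z)\to\mathrm{Ran}(V)$.

The calculus $\mathrm{ND}(\sigma)$ has the classical natural deduction rules for $\wedge,\vee,\neg$ on CO-formulas, with arbitrary side assumptions, together with the following.

- **(Val)** $\bigvee_v\tau=v$ and $\neg(\tau=v\wedge\tau=v')$, for each term $\tau$ and $v\ne v'$.
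- **(Act)** $\lambda_t\supset\mathrm{eq}_V(t)$.
- **(Eff)** $[I]\,V_w=I(V)$, for $V\in\operatorname{dom}I$.
- **(Inv)** $V_w=v\supset[I]\,V_w=v$, for $V\notin\operatorname{dom}I$.
- **(Sol)** $\big(\bigwedge_{V\notin\operatorname{dom}I}\mathrm{eq}_V(t)\big)\supset\neg[I]\neg\lambda_t$, for $t$ extending $I$.
- **(Box)** From $[I]\alpha_1,\dots,[I]\alpha_j$ ($j\ge0$) and a derivation of $\beta$ from $\alpha_1,\dots,\alpha_j$ alone, infer $[I]\beta$.
- **(Choice)** Let $\varphi(\xi)$ have a marked occurrence of a dependence atom or global disjunction $\xi$. From $\varphi(\eta)$, for an alternative $\eta$ of $\xi$, infer $\varphi(\xi)$. From $\varphi(\xi)$ and a derivation of $\psi$ from $\varphi(\eta)$ for each alternative $\eta$, infer $\psi$, discharging the $\varphi(\eta)$.

For the recursive semantics, let $U\leadsto V$ be the disjunction of all $V_w=v\wedge V_{w'}=v'$ with $v\neq v'$ and with $w,w'$ differing only at $U$. Add:

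- **(Rec)** $\neg(V_1\leadsto V_2\wedge\dots\wedge V_j\leadsto V_1)$, for distinct $V_1,\dots,V_j$ with $j\ge2$.

For the causal semantics, let $\Phi_f=\bigvee\{\mu_{f'}:f'\text{ similar to }f\}$. Add the rule FunE of [1]:

- **(Law)** From a derivation of $\psi$ from $\Phi_f$ for each $f$, infer $\psi$, discharging the $\Phi_f$.

**Soundness.** The axioms hold at every admissible point, by the definitions. The classical rules have CO-conclusions, so it suffices to check them on singleton subteams. There the side assumptions still hold and the connectives are classical. (Box) is sound because $T_I$ is a team, and (Choice) is sound by Lemma 1. (Law) is sound because every team of the causal semantics satisfies some $\Phi_f$.

**Completeness.** By (Val) and (Act),
$$\vdash\bigvee_f\mu_f,\qquad \mu_f\vdash\bigvee\{\delta_{(t,f)}:t\text{ solves }f\}.\tag{1}$$

*Step 1. For every point $p$, we have $\delta_p\vdash\alpha$ if $p\models\alpha$, and $\delta_p\vdash\neg\alpha$ otherwise.*

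Use induction on $\alpha$. Equalities follow from (Val), and the Boolean cases are classical. Let $\alpha=[I]\beta$ and $p=(s,f)$. By (Eff), (Inv) and (Box), $\delta_p\vdash[I]\mu_{f^I}$.

If $p\models\alpha$, then $\delta_q\vdash\beta$ for all $q\in R_I(p)$. By (1), $\mu_{f^I}\vdash\beta$. So (Box) gives $\delta_p\vdash\alpha$.

Otherwise $\delta_{(t,f^I)}\vdash\neg\beta$ for some solution $t$ of $f^I$. Then $\mu_{f^I},\beta\vdash\neg\lambda_t$, so (Box) gives $\delta_p,\alpha\vdash[I]\neg\lambda_t$. But $t$ extends $I$, and $\mathrm{eq}_V(t)$ is a conjunct of $\mu_f$ for each $V\notin\operatorname{dom}I$. So (Sol) yields $\delta_p\vdash\neg\alpha$.

*Step 2. CO-formulas in the generalized semantics.*

By Step 1, (Rec) refutes $\delta_p$ for every nonrecursive $p$. So by (1), the disjunction of the $\delta_p$ over admissible $p$ is derivable. Every entailment between finitely many CO-formulas now follows by cases from Step 1.

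*Step 3. All formulas in the generalized semantics.*

Let $\Gamma\models\psi$. There are finitely many teams, so we may assume that $\Gamma$ is finite. For a witness $g$, let $\varphi^g$ be the CO-formula obtained from $\varphi$ by substituting the alternatives that $g$ selects. Thus $p\models\varphi^g$ iff $p\models_g\varphi$.

Fix witnesses for all members of $\Gamma$, giving a set $\Gamma'$ of CO-formulas. The team of all admissible points satisfying $\Gamma'$ satisfies $\Gamma$, and hence $\psi$. By Lemma 1 it satisfies some $\psi^h$, so $\Gamma'\models\psi^h$. Step 2 and the first (Choice) rule give $\Gamma'\vdash\psi$. This holds for every $\Gamma'$, so repeated use of the second (Choice) rule gives $\Gamma\vdash\psi$.

*Step 4. The causal semantics.*

If $\Gamma\models\psi$, then for every $f$ we have $\Gamma,\Phi_f\models\psi$ in the corresponding generalized semantics. Apply Step 3 and (Law).

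These derivations use dep or $\sqcup$ only if it occurs in $\Gamma$ or $\psi$, so they stay within each language. ∎

## 4. Reducing infinite ranges to finite ones

### Proof of Theorem A(2)

Let $X$ be the only variable with infinite range. Let $n$ count the occurrences of dependence atoms in $\varphi$ and $\psi$. Put $k=|\mathrm{Dom}|$, $r=|\mathrm{Ran}(\mathrm{Dom}\setminus\{X\})|$, and
$$m=nr+r^{rn+1},\qquad N(n)=(n+1)r+m\,r^{r(n+k)}.$$
Let $C_0$ be the set of $X$-constants of $\varphi$ and $\psi$. The *support* $\operatorname{supp}(p)$ of $p=(s,f)$ is the image of $f_X$. It contains $s(X)$ and has at most $r$ elements.

By Lemma 3, renaming and Theorem A(1), it suffices to prove the following.

> If there is a countermodel $T$, then there is one whose supports together contain at most $N(n)$ values outside $C_0$.

Atoms $\mathrm{dep}(\mathbf Z;V)$ with $V\in\mathbf Z$ are valid. We treat them as true and let witnesses ignore them. In every other atom, $X$ occurs on at most one side.

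Let $h$ be a witness for $\varphi$ or $\psi$.

- The *parameters* of $h$ are the values taken by the functions $h_o$ for atoms $\mathrm{dep}(\mathbf Z;X)$. There are at most $nr$ of them.
- The *$h$-colour* of $x\in\mathbb N$ is the tuple of functions $h_o(x,\cdot)$ for the atoms with $X$ on the left. There are at most $r^{rn}$ colours.

**Transfer.** *Let $h,h'$ be witnesses for $\theta\in\{\varphi,\psi\}$ that differ only in their colours. Let $p$ be a point and $\pi$ a permutation of $\mathbb N$ fixing $C_0$ pointwise. Suppose that for every $x\in D:=\operatorname{supp}(p)\cup C_0$:*

1. *the $h$-colour of $\pi x$ equals the $h'$-colour of $x$;*
2. *if $\pi x$ is a parameter of $h$, then $\pi x=x$.*

*Then $\pi p\models_h\theta$ implies $p\models_{h'}\theta$.*

To see this, prove the implication by induction on subformulas, for all points $q$ with support inside $D$. CO-subformulas are invariant under $\pi$. Atoms with $X$ on the left are handled by condition 1, atoms with $X$ on the right by condition 2, and other atoms are unaffected. The binary connectives are immediate. For $[I]$, we have $R_I(\pi q)=\pi R_I(q)$, and all points of $R_I(q)$ have support inside $D$.

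**Making the countermodel symmetric.** Fix a witness $g$ for $\varphi$ on $T$, and a point $p_0=(s_0,f^0)\in T$. Partition $\mathbb N$ into *blocks* as follows.

- Each element of $C_0$, each parameter of $g$ and each element of $\operatorname{supp}(p_0)$ is a singleton block.
- The remaining values $x$ are grouped by their $g$-colour together with the functions $f^0_V(x,\cdot)$ for $V\neq X$. This gives at most $r^{r(n+k)}$ blocks.

Let $G$ be the group of permutations preserving every block, and put $T^*=\bigcup_{\pi\in G}\pi T$.

Every $\pi\in G$ fixes $f^0$. So in the causal semantics all mechanisms in $T^*$ are similar to $f^0$, and $T^*$ is a team in every case. By Transfer with $h=h'=g$, we have $T^*\models\varphi$. Since $T\subseteq T^*$, we have $T^*\not\models\psi$.

**Truncating it.** Call a block *large* if it has more than $m$ elements. Let $C$ consist of $m$ elements from each large block and all elements of the other blocks. Then $|C\setminus C_0|\le N(n)$. The team
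$$T'=\{p\in T^*:\operatorname{supp}(p)\subseteq C\}$$
satisfies $\varphi$. We show that it fails $\psi$.

Suppose that $h$ is a witness for $\psi$ on $T'$. For each large block $B$, the set $B\cap C$ has at least $r^{rn+1}$ elements that are not parameters of $h$. Among these there is a set $H_B$ of $r$ elements with the same $h$-colour. Obtain $h'$ from $h$ by giving that colour to all of $B$, for each large $B$.

Let $p\in T^*$. Since $|\operatorname{supp}(p)|\le r$, some $\pi\in G$ maps $\operatorname{supp}(p)\cap B$ into $H_B$ for every large $B$ and is the identity outside the large blocks. Then $\pi p\in T'$, so $\pi p\models_h\psi$. Both conditions of Transfer hold, so $p\models_{h'}\psi$.

The witness $h'$ does not depend on $p$. Hence $T^*\models\psi$, a contradiction. ∎

### Proof of Theorem A(4)

Suppose that $\varphi\not\models_\sigma\psi$ in a recursive semantics. By Lemma 2(b) there is a finite countermodel $A$. For $p\in A$, let $Q_p$ be the union of the sets given by Lemma 2(a) for $\varphi$ and for $\psi$.

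Choose a finite subsignature $\sigma'$ containing the constants and, for every $p\in A$, the values at $p$ of the terms in $Q_p$. Fix retractions $\rho_V$ onto its ranges. Replace each $p=(s,f)\in A$ by $(s,(\rho_V\circ f_V)_V)$. This is a recursive point that agrees with $p$ on $Q_p$, and similarity is preserved. We obtain a countermodel supported in $\sigma'$.

By Lemma 3, $\varphi\models_\sigma\psi$ therefore holds iff it holds over every finite subsignature containing the constants. This is a $\Pi^0_1$ condition.

For CO$_\sqcup$, let $\ell$ count the counterfactuals and global disjunctions in $\varphi,\psi$. Then $\psi$ has at most $2^\ell$ witnesses. Keeping one refuting point for each, we may take $|A|\le2^\ell$. After renaming, $\sigma'$ needs only the finite ranges, the constants, and $2^\ell(\ell+2)|\mathrm{Dom}|$ further values from each infinite range. Now apply Theorem A(1). ∎

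## 5. Two infinite ranges: proof of Theorem A(3)

A *tile set* is a finite set with a horizontal and a vertical compatibility relation. A tiling of $\mathbb Z^2$ is *periodic* if it is invariant under $M\mathbb Z^2$ for some $M\ge1$. We use the theorem of Gurevich and Koryakov [13]: from a Turing machine one can compute a tile set that has a periodic tiling iff the machine halts.

### An edge-colouring problem

A *local problem* consists of a finite set $\Lambda$ of labels, a finite set $K$ of colours, and a family $\mathrm{Bad}(\varepsilon,a)$ of nonempty subsets of $K$ for each side $\varepsilon\in\{L,R\}$ and each $a\in\Lambda$.

A *labelled graph* is a finite simple bipartite graph with sides $L,R$ and maximum degree at most 4, in which each vertex carries at most one label. A *good colouring* is a proper edge colouring by $K$ in which no vertex on side $\varepsilon$ with label $a$ sees all colours of a member of $\mathrm{Bad}(\varepsilon,a)$.

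The next lemma combines two known devices. A guessed set of vertices detects a grid cell that fails to close, as in undecidability proofs for description logics [14]. Tseitin's parity constraints [15] then express that some defect exists.

**Lemma 4.** From a tile set one can compute a local problem such that:

(a) If there is no periodic tiling, every labelled graph has a good colouring.

(b) If there is a periodic tiling, there are labelled graphs with arbitrarily many edges and no good colouring. Each of them acquires a good colouring after deleting at least one edge, and possibly some vertices and labels.

*Proof.* A label consists of a *position* in $(\mathbb Z/4)^2$, a tile, and a *charge* in $\{0,1\}$. Put $e_1=(1,0)$, $e_2=(0,1)$, $e_3=-e_1$, $e_4=-e_2$. Labels $b_1,\dots,b_4$ *surround* $a$ if:

- the position of $b_i$ is that of $a$ plus $e_i$, for each $i$;
- the tiles of $b_1$ and $b_2$ may stand to the right of and above the tile of $a$, respectively.

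A *state* consists of an element of $\Lambda\cup\{*\}$ and three bits $m,m_1,m_2$. A colour consists of a state *declared* for the left endpoint, a state declared for the right endpoint, a bit $z$, and a number $j\in\{1,\dots,7\}$.

At a vertex $v$ with label $a$, the bad sets are as follows.

- **(B1)** One colour declaring for $v$ a label other than $a$, or two colours declaring different states for $v$.
- **(B2)** Four colours that declare the same state $q$ for $v$, and declare for the other endpoints states $q_1,\dots,q_4$ whose labels surround $a$, unless both of these hold:
  - (i) $m_1(q)=m(q_1)$ and $m_2(q)=m(q_2)$;
  - (ii) $m_2(q_1)\ne m_1(q_2)$, or the four bits $z$ sum to the charge of $a$ modulo 2.

Call $v$ *regular* if it is labelled and has four neighbours $\nu_1v,\dots,\nu_4v$ whose labels surround its own. These neighbours are uniquely determined, since their positions are distinct and the degree is at most 4. Call a connected labelled graph *perfect* if all its vertices are regular and $\nu_1\nu_2=\nu_2\nu_1$.

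*Claim. A connected labelled graph that is not perfect has a good colouring.*

If some vertex is irregular, call it $v_0$ and let $m$ be 0 on all vertices. Otherwise choose $v_0$ with $\nu_2\nu_1v_0\ne\nu_1\nu_2v_0$, and let $m$ be the indicator function of $\nu_2\nu_1v_0$.

Give each vertex $v$ the state consisting of its label (or $*$), the bit $m(v)$, and the bits $m_i=m(\nu_iv)$. For irregular $v$, take $m_1=m_2=0$. Let each edge declare these states for its endpoints.

Choose the bits $z$ so that they sum to the charge at every labelled vertex other than $v_0$. To do this, put $z=0$ outside a spanning tree rooted at $v_0$ and work from the leaves to the root. Choose the numbers $j$ greedily to make the colouring proper, which is possible because each edge meets at most six others.

No set of type (B1) occurs. A set of type (B2) could occur only at a regular vertex, and there (i) holds. Condition (ii) holds by parity away from $v_0$. If $v_0$ is regular, then (ii) holds there because
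$$m_2(q_1)=m(\nu_2\nu_1v_0)=1\neq0=m(\nu_1\nu_2v_0)=m_1(q_2).$$
This proves the claim.

(a) In a perfect graph, $\nu_1$ and $\nu_2$ are commuting permutations of a finite set, with inverses $\nu_3$ and $\nu_4$. Placing the tile of $\nu_1^i\nu_2^{i'}v$ at $(i,i')$ then gives a periodic tiling. So if there is no periodic tiling, the claim applies to every component.

(b) Let $M$ be a multiple of 4 and of the period. Take the grid graph on the torus $(\mathbb Z/M)^2$. Label each vertex with its position modulo 4 and its tile. Give one vertex charge 1 and all others charge 0.

Suppose there is a good colouring. By (B1), each vertex has a single declared state, which contains its true label. By (i),
$$m_2(v+e_1)=m(v+e_1+e_2)=m_1(v+e_2)$$
for all $v$. So by (ii) the parity equation holds at every vertex. Summing over all vertices counts each edge twice and gives $0\equiv1 \pmod 2$, a contradiction.

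The torus is connected and 4-regular. After deleting an edge, and possibly more, every component has a vertex of degree less than 4. So the claim applies. ∎

### Expressing the problem with two variables

Let $X,Y$ have range $\mathbb N$. The truth of a counterfactual-free formula in $X,Y$ depends only on the relation
$$P=\{(s(X),s(Y)):(s,f)\in T\}.$$
Every $P\subseteq\mathbb N^2$ comes from a team in which all functions $f_V$ are constant, and such a team belongs to all four semantics. So we evaluate these formulas on relations. By Lemma 2(b), finite relations suffice to test entailment.

Fix a local problem. Identify $\Lambda$ and $K$ with disjoint finite subsets of $\mathbb N$, and put $A=\Lambda\cup K$. We read a relation as follows.

- A pair $(x,y)$ with $x,y\notin A$ is an *edge* from the left vertex $x$ to the right vertex $y$.
- A pair $(x,c)$ with $x\notin A$ and $c\in A$ is the *tag* $c$ at the left vertex $x$.
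- A pair $(c,y)$ with $c\in A$ and $y\notin A$ is the tag $c$ at the right vertex $y$.

Membership in a finite set is a CO-formula. For nonempty $S\subseteq A$, put
$$\mathrm{edge}=X\notin A\wedge Y\notin A,\qquad \mathrm{tag}^L_S=X\notin A\wedge Y\in S,\qquad \mathrm{tag}^R_S=X\in S\wedge Y\notin A,$$
$$D^L=\mathrm{dep}(X;Y),\qquad D^R=\mathrm{dep}(Y;X),\qquad \mathrm{omit}^\varepsilon(S)=\mathrm{tag}^\varepsilon_S\supset(|S|-1)\cdot D^\varepsilon .$$
The formula $j\cdot D^L$ says that each $x$ is paired with at most $j$ values, and symmetrically for $D^R$. So $\mathrm{omit}^\varepsilon(S)$ says that no vertex on side $\varepsilon$ has all the tags in $S$. Define
$$\varphi=\big(\mathrm{edge}\supset(4\cdot D^L\wedge4\cdot D^R)\big)\wedge\bigwedge_{\varepsilon}\ \bigwedge_{a\ne b\in\Lambda}\mathrm{omit}^\varepsilon(\{a,b\}).$$
Define also $\psi=\psi_*\vee\bigvee_{c\in K}\psi_c$, where
$$\psi_c=\big(\mathrm{edge}\vee\mathrm{tag}^L_{\{c\}}\vee\mathrm{tag}^R_{\{c\}}\big)\wedge(X\notin A\supset D^L)\wedge(Y\notin A\supset D^R),$$
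$$\psi_*=\neg\mathrm{edge}\wedge\bigwedge_{\varepsilon,a}\ \bigwedge_{B\in\mathrm{Bad}(\varepsilon,a)}\mathrm{omit}^\varepsilon(\{a\}\cup B).$$

A finite relation $P\models\varphi$ determines a labelled graph $G(P)$, whose labels are the tags from $\Lambda$. Conversely, given a labelled graph $G$, name its vertices by numbers outside $A$. Let $P_G$ consist of its edges, its labels as tags, and all tags from $K$ at every vertex. Then $P_G\models\varphi$.

**Lemma 5.**

(a) If $P\models\varphi$ is finite and $G(P)$ has a good colouring, then $P\models\psi$.

(b) If $P_G\models\psi$, then $G$ has a good colouring.

*Proof.* (a) Put each edge of colour $c$ into $P_c$. Put a tag $c\in K$ at $v$ into $P_c$ if no edge at $v$ has colour $c$. Put all other pairs into $P_*$.

Each vertex lies in at most one pair of $P_c$, so $P_c\models\psi_c$. Every tag at $v$ in $P_*$ is the label of $v$ or a colour seen at $v$. Since the colouring is good, $P_*\models\psi_*$.

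(b) Take a cover $P_G=P_*\cup\bigcup_cP_c$ with $P_*\models\psi_*$ and $P_c\models\psi_c$. No edge lies in $P_*$, so we can colour each edge by some $c$ such that it lies in $P_c$. This colouring is proper.

If $v$ sees the colour $c$, then its tag $c$ is not in $P_c$, because $v$ lies in at most one pair of $P_c$. The tag cannot lie in any other $P_{c'}$, so it lies in $P_*$. The label tag of $v$ also lies in $P_*$. Since $P_*\models\psi_*$, no labelled vertex sees a bad set. ∎

By Lemmas 4 and 5, $\varphi\models\psi$ iff the tile set has no periodic tiling. So entailment is $\Pi^0_1$-hard, and in particular not recursively enumerable. ∎

## 6. Expressive completeness: proof of Theorem B

Let $Q$ be a set of terms. A team $S$ *$Q$-covers* a team $A$ if every point of $A$ agrees on $Q$ with some point of $S$.

A class $\mathcal K$ is *finitely refutable* if, for every team $T\notin\mathcal K$, there are a finite $A\subseteq T$ and a finite $Q$ such that no team that $Q$-covers $A$ belongs to $\mathcal K$. Such a class is downward closed. For $d=0$ the converse holds: take $A=T$ and let $Q$ contain all terms.

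Suppose that $\mathcal K$ is defined by a set of formulas, and that $T$ fails one of them, $\theta$. By Lemma 2(b), some finite $A\subseteq T$ fails $\theta$. Let $Q$ be the union of the sets given by Lemma 2(a) for the points of $A$. A witness for $\theta$ on a team that $Q$-covers $A$ would also be a witness on $A$. So $\mathcal K$ is finitely refutable.

Conversely, let $\mathcal K$ be nonempty and finitely refutable. For $T\notin\mathcal K$, take $A$ and $Q$ as in the definition. Then $A\ne\emptyset$, since every team covers $\emptyset$. Let $\alpha_1,\dots,\alpha_j$ be the distinct formulas $\bigwedge_{\tau\in Q}\tau=\tau(p)$ for $p\in A$. Each of
$$\neg\alpha_1\sqcup\dots\sqcup\neg\alpha_j\qquad\text{and}\qquad\Big(\bigvee_i\alpha_i\Big)\supset(j-1)\cdot\bigwedge_{\tau\in Q}\mathrm{dep}(\tau)$$
says that at most $j-1$ of the $\alpha_i$ are realized, that is, that the team does not $Q$-cover $A$. So both formulas hold throughout $\mathcal K$ and fail in $T$.

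Collecting either kind of formula over all $T\notin\mathcal K$ defines $\mathcal K$. For $d=0$ the collection is finite, and we take its conjunction. ∎

For $d\ge1$, the two languages differ on single formulas. A CO$_\sqcup$-formula has finitely many witnesses. If it holds on all singletons, then two points with constant mechanisms and different $X$-values share a witness, where $X$ has infinite range. So it cannot be equivalent to $\mathrm{dep}(X)$.

## 7. Beyond downward closure: proof of Theorem C

Let $d=0$. As suggested in [6], the might-counterfactual $\Diamond_I\varphi$ holds in $T$ if some nonempty subteam of $T_I$ satisfies $\varphi$. Negation still applies only to CO-formulas. About dependence, inclusion and independence atoms we use only that they hold in the empty team and depend only on the set of assignments in a team.

Fix a total assignment $t_0$, and put
$$\nabla\alpha=(\alpha\wedge\Diamond_{t_0}\top)\vee\top,\qquad\langle I\rangle\alpha=\neg[I]\neg\alpha.$$
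The formula $\Diamond_{t_0}\top$ says that the team is nonempty. So $\nabla\alpha$ says that some point satisfies $\alpha$. Call $\alpha\wedge\bigwedge_i\nabla\beta_i$ a *basic* formula, allowing the case with no $\beta_i$.

The calculus consists of:

- the usual introduction and elimination rules for $\wedge$ and $\sqcup$;
- all inferences between CO-formulas derivable in $\mathrm{ND}(\sigma)$;
- the axiom $\neg\alpha\sqcup\nabla\alpha$, and the rule that $\neg\alpha,\nabla\alpha$ yield any formula;
- in the causal semantics, the axiom $\bigsqcup_f\Phi_f$;
- the following rewriting rules, used in either direction on any subformula outside $\neg$.

**(R1)** $\wedge$, $\vee$, $[I]$ and $\Diamond_I$ distribute over $\sqcup$ in each argument.

**(R2)** A dependence, inclusion or independence atom rewrites to $\bigsqcup_S\big((\bigvee_{t\in S}\lambda_t)\wedge\bigwedge_{t\in S}\nabla\lambda_t\big)$, where $S$ ranges over the sets of assignments satisfying it.

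**(R3)** For $B=\alpha\wedge\bigwedge_i\nabla\beta_i$ and $B'=\alpha'\wedge\bigwedge_j\nabla\beta'_j$:
$$\begin{aligned}
B\wedge B'&\leftrightarrow(\alpha\wedge\alpha')\wedge\textstyle\bigwedge_i\nabla\beta_i\wedge\bigwedge_j\nabla\beta'_j,\\
B\vee B'&\leftrightarrow(\alpha\vee\alpha')\wedge\textstyle\bigwedge_i\nabla(\alpha\wedge\beta_i)\wedge\bigwedge_j\nabla(\alpha'\wedge\beta'_j),\\
{[I]}B&\leftrightarrow[I]\alpha\wedge\textstyle\bigwedge_i\nabla\langle I\rangle\beta_i,\\
\Diamond_IB&\leftrightarrow\top\wedge\nabla\langle I\rangle\alpha\wedge\textstyle\bigwedge_i\nabla\langle I\rangle(\alpha\wedge\beta_i).
\end{aligned}$$

All rules preserve truth in a fixed team. For the second and fourth equivalences, note that if some subteam satisfies $B$, so does the subteam of all points satisfying $\alpha$. Working from the inside out, every formula rewrites to a global disjunction of basic formulas.

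For a set $T$ of admissible points, let
$$\Delta_T=\{\nabla\delta_p:p\in T\}\cup\{\neg\delta_p:p\notin T,\ p\text{ admissible}\}.$$
We have the following four facts.

- If $T\models\alpha$, then $\Delta_T\vdash\alpha$, by Step 2 of Section 3.
- If $T\models\nabla\beta$, then $\Delta_T\vdash\nabla\beta$. Indeed, the case $\neg\beta$ of the axiom $\neg\beta\sqcup\nabla\beta$ yields $\neg\delta_p$ for some $p\in T$, and hence any formula.
- If $T\not\models\alpha$, then $\Delta_T\vdash\nabla\neg\alpha$. So $\Delta_T,\alpha$ yields any formula.
- If $T\not\models\nabla\beta$, then $\Delta_T\vdash\neg\beta$. So $\Delta_T,\nabla\beta$ yields any formula.

By the normal form, $\Delta_T\vdash\theta$ whenever $T\models\theta$, and otherwise $\Delta_T,\theta$ yields any formula. Therefore $\Gamma\models\psi$ implies $\Gamma,\Delta_T\vdash\psi$ for every $T$. In the causal semantics, the sets $T$ that are not teams are covered because they falsify $\bigsqcup_f\Phi_f$. Splitting into cases on the axioms $\neg\delta_p\sqcup\nabla\delta_p$ gives $\Gamma\vdash\psi$.

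Finally, a nonempty class $\mathcal K$ is defined by $\bigsqcup_{T\in\mathcal K}\bigwedge\Delta_T$, and the empty class by $\nabla\bot$. ∎

## 8. Coherence: proof of Theorem D

Given a tile set, take the formulas $\varphi,\psi$ of Section 5. We use first-order variables $x,y,u,v$ and $\mathbf z=(z_c)_{c\in A}$. For a formula $\theta$ of Section 5, obtain $\theta^\circ$ as follows:

- replace $X,Y$ by $x,y$, and each constant $c$ by $z_c$;
- add $\mathbf z$ to the left side of every dependence atom;
- push negations down to equalities.

Fix distinct $c_1,\dots,c_4\in A$. Let $\chi$ be the conjunction of
$$z_c\ne z_{c'}\ \ (c\ne c'),\qquad\bigvee_{i\le4}u=z_{c_i},\qquad\bigvee_{i\le4}v=z_{c_i},$$
$$\mathrm{edge}^\circ\supset\mathrm{dep}(\mathbf z,x,u;y),\qquad\mathrm{edge}^\circ\supset\mathrm{dep}(\mathbf z,y,v;x),$$
and all formulas $\mathrm{omit}^\varepsilon(\{a,b\})^\circ$ with $a\neq b\in\Lambda$. Each conjunct is either first-order or a single dependence atom relativized to a first-order condition. So $\chi$ is 2-coherent.

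*Suppose there is no periodic tiling.* We show that $\chi\models\psi^\circ$. By the compactness argument of Lemma 2(b), it suffices to consider finite teams. Since $\mathbf z$ is on the left of every dependence atom, it suffices to consider teams on which $\mathbf z$ is constant.

Take such a team satisfying $\chi$, and rename its values injectively into $\mathbb N$ so that $z_c$ has value $c$. Its $(x,y)$-relation satisfies $\varphi$; the degree bounds hold because $u$ and $v$ take at most four values each. So the relation satisfies $\psi$, and the team satisfies $\psi^\circ$. Hence $\chi\wedge\psi^\circ$ is equivalent to $\chi$, and is $k$-coherent for all $k\ge2$.

*Suppose there is a periodic tiling.* Given $k$, take $G$ from Lemma 4(b) with more than $k$ edges. Turn each pair of $P_G$ into one assignment with $z_c=c$. Let $u$ and $v$ number the edges at each left and right vertex, respectively, by $c_1,\dots,c_4$. On tags put $u=v=c_1$.

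This team satisfies $\chi$, and it fails $\psi^\circ$ by Lemma 5(b). Every subteam with at most $k$ elements omits an edge, so it satisfies $\chi\wedge\psi^\circ$ by Lemmas 4(b) and 5(a). Hence $\chi\wedge\psi^\circ$ is not $k$-coherent for any $k$.

So coherence, and $k$-coherence for each $k\ge2$, are $\Pi^0_1$-hard. The matching upper bound for $k$-coherence is the result of [10] quoted in Section 1. ∎
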